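\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\title[Corigid objects and co-$t$-structures]{Corigid objects with arbitrary endomorphism rings and co-$t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
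\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pd}{pd}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Pauksztello showed that a compact simply connected corigid generator $S$ of a triangulated category induces a co-$t$-structure whose coheart is the category of modules over the division ring $R=\End(S)$. We extend this theorem to arbitrary rings $R$ and to objects which are not compact, and we show that the resulting hypotheses are necessary. Simple connectivity becomes a bound on the projective dimension over $R$ of the positive part of the derived endomorphisms of $S$, the coheart becomes the category of projective $R$-modules, and compactness becomes closure of the left half under coproducts. In particular, we determine exactly which objects of a triangulated category with coproducts satisfy the conclusion of the original theorem.
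\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be an object of a triangulated category $\T$ with set indexed coproducts. Write $R=\End(S)$ and $H^iX=\Hom(S,\Sigma^iX)$, and consider
\begin{eqnarray*}
\A_0 & = & \{X\in\T \mid H^iX=0 \text{ for } i<0\},\\
\B & = & \{X\in\T \mid H^iX=0 \text{ for } i>0\}.
\end{eqnarray*}
If $S$ is a compact generator with $H^iS=0$ for $i>0$, then Hoshino, Kato and Miyachi \cite{HKM} show that $(\B,\A_0)$ is a $t$-structure with heart $\Mod R$, whatever the ring $R$ may be. Pauksztello \cite[Theorem 2.4]{P1} treats the opposite case of a \emph{corigid} object, where $H^iS=0$ for $i<0$. He assumes that

(1) $S$ is a compact generator;

(2) $R$ is a division ring and $H^1S=0$,

\noindent and he proves that $(\A_0,\B)$ is a non-degenerate co-$t$-structure and that $H^0$ is an equivalence from its coheart to $\Mod R$.

Keller and Nicol\'as \cite[Theorem 4.1]{KN} obtain the co-$t$-structure when (2) is weakened to semisimplicity of $R$, and they allow a set of compact generators. Some restriction on $R$ is unavoidable if $\A_0$ is kept. For $S=\Z$ in $\D(\Z)$, both $\Z/2$ and $\Z$ lie in $\A_0\cap\B$, but $\Hom(\Z/2,\Sigma\Z)\neq0$. (So the condition on $R$ cannot simply be deleted, as is asserted in the arXiv version of \cite{P2}.) On the other hand, $\B$ is the right half of \emph{some} co-$t$-structure whenever $S$ is compact \cite[Theorem 5]{P2}. Nikolaus and P\"utzst\"uck \cite{NP} prove the same for every object of a presentable stable $\infty$-category. In these general existence theorems the left half is given as an orthogonal, and the coheart is not expressed in terms of $R$.

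In this paper we find the form which Pauksztello's theorem takes for an arbitrary ring and an arbitrary object. Suppose that $H^*$ lifts to a derived Hom functor $G:\T\to\D(R)$; this is so if $R$ is semisimple, or if $S$ is corigid and $\T$ has a presentable enhancement. We replace $\A_0$ by the subcategory $\A$ of objects $X$ for which the complex $GX$ has projective dimension at most $0$. Theorem \ref{main} gives necessary and sufficient conditions for $(\A,\B)$ to be a co-$t$-structure whose coheart is equivalent under $H^0$ to the category $\Proj R$ of projective modules. For a compact corigid generator they reduce to
\[ \pd_R\,\tau^{\geqslant1}GS\leqslant-2 .\]
With $-1$ in place of $-2$ one obtains exactly the case in which $H^0$ is full and dense on the coheart, and this contains the theorem of Keller and Nicol\'as for one generator. The results apply, for instance, to the cochains of a connected space of finite type with coefficients in any ring. For compact $S$ we also prove a version in an arbitrary triangulated category: the coheart is $\Proj R$ as soon as $\pd_R H^qS\leqslant q-2$ for all $q>0$.

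Our construction by repeated cones and a homotopy colimit descends from those of \cite{P1}, \cite{KN} and Dwyer, Greenlees and Iyengar \cite{DGI}. The shape of the hypotheses has a precedent in the work of Burklund and Levy \cite{BL}. They transport bounded $t$-structures along a functor by bounding the cone of the unit of an adjunction, with the same two thresholds and with Tor amplitude in the role of projective dimension. On the rigid side, compactness has been removed in silting theory, see \cite{NSZ} and \cite{Breaz}, and closure under coproducts is the replacement there too.

The paper is organised as follows. Section \ref{definitions} fixes notation, and section \ref{results} contains the statements and examples. In sections \ref{precover} and \ref{induced} we lift a co-$t$-structure along an adjunction. Section \ref{coheart} studies the coheart and proves the converses. Section \ref{bare} deals with categories which have no enhancement. Section \ref{limits} shows that two auxiliary hypotheses cannot be dropped, and states the question which we leave open.

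\section{Definitions, terminology and notation}\label{definitions}

We keep the notation $\T$, $S$, $R$, $H^i$, $\A_0$ and $\B$ of the introduction. The object $S$ is a \emph{generator} if $H^*X=0$ implies $X=0$. Modules are right modules, triangles are distinguished, and the \emph{fibre} of a morphism is the desuspension of its cone. A functor is \emph{dense} if it is essentially surjective.

\subsection{Co-$t$-structures}

\begin{dfn}[\cite{P1}, \cite{Bondarko}]
A \emph{co-$t$-structure} on a triangulated category is a pair $(\U,\V)$ of full subcategories, closed under direct summands, such that $\Sigma^{-1}\U\subseteq\U$, $\Sigma\V\subseteq\V$, $\Hom(\Sigma^{-1}\U,\V)=0$, and each object $X$ has a \emph{decomposition}, that is, a triangle
\[ X'\to X\to X''\to\Sigma X' \quad\text{with } X'\in\Sigma^{-1}\U,\ X''\in\V .\]
Its \emph{coheart} is $\U\cap\V$. It is \emph{non-degenerate} if $\bigcap_n\Sigma^n\U=\bigcap_n\Sigma^n\V=0$.
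\end{dfn}

One has $\U={}^\perp(\Sigma\V)$ and $\V=(\Sigma^{-1}\U)^\perp$. Thus both halves are closed under extensions, and $\U$ is closed under coproducts.

\begin{lem}\label{basic}
Let $(\U,\V)$ be a co-$t$-structure and let $X\in\U$. In any decomposition of $X$, the object $X''$ lies in the coheart. If $\Hom(X,\U\cap\V)=0$, then $X\in\Sigma^{-1}\U$.
\end{lem}

\begin{proof}
The object $X''$ is an extension of $X$ and $\Sigma X'$, which lie in $\U$. If $X\to X''$ is zero, then $X$ is a summand of $X'$.
\end{proof}

\subsection{Homotopy colimits}

The homotopy colimit $W$ of $W_0\to W_1\to\cdots$ is the cone of $1-\mathrm{shift}$ on $\coprod W_n$. It comes with morphisms $j_n:W_n\to W$ and with Milnor sequences
\[ 0\to{\lim}^1\Hom(\Sigma W_n,X)\to\Hom(W,X)\to\lim\Hom(W_n,X)\to0 .\]
Homotopy limits are defined dually.

\begin{lem}\label{tail}
Fix $m$. Let $C_n$ be the cone of $W_m\to W_n$ for $n>m$. Then the cone of $j_m$ is the cone of an endomorphism of $\coprod_{n>m}C_n$.
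\end{lem}

\begin{proof}
The morphisms $W_{\min(n,m)}\to W_n$ form a morphism of sequences. The first sequence is eventually constant, and its homotopy colimit is $W_m$. Apply the $3\times3$ lemma \cite[1.1.11]{BBD} to the square formed by the two maps $1-\mathrm{shift}$. The resulting morphism $W_m\to W$ is $j_m$, as one sees by restricting to the $m$th summand.
\end{proof}

\subsection{Projective dimension}

For $Y\in\D(R)$ put
\[ \pd Y=\sup\{i\mid\Hom(Y,\Sigma^iM)\neq0\text{ for some module }M\}. \]
This extends the usual notion for modules, with $\pd 0=-\infty$, and we have $\pd\Sigma^{-n}Y=\pd Y-n$. By \cite{AF}, $\pd Y\leqslant0$ if and only if $Y$ is isomorphic to a K-projective complex of projective modules concentrated in degrees $\geqslant0$. Brutal truncation of semifree resolutions shows that
\[ \U_R=\{Y\mid\pd Y\leqslant0\},\qquad \V_R=\{Y\mid Y\text{ is exact in degrees}>0\} \]
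form a non-degenerate co-$t$-structure on $\D(R)$ with coheart $\Proj R$.

\begin{lem}\label{cells}
Let $F:\D(R)\to\T$ be a triangle functor which preserves coproducts. Let $\mathcal X\subseteq\T$ contain $FR$ and be closed under $\Sigma^{-1}$, extensions, summands and coproducts. Then $F\U_R\subseteq\mathcal X$.
\end{lem}

\begin{proof}
Let $Y\in\U_R$. Choose a semifree resolution $P=\bigcup_{n\geqslant0}P(n)$, where $P(0)=0$ and each $P(n+1)/P(n)$ is free with zero differential. Write $\sigma$ for brutal truncation. The morphism $Y\to\sigma^{<0}P$ is zero, so $Y$ is a summand of $\sigma^{\geqslant0}P$. This is an extension of the free module $P^0$ and $\sigma^{\geqslant1}P$. The objects $F\sigma^{\geqslant1}P(n)$ lie in $\Sigma^{-1}\mathcal X$, so their homotopy colimit $F\sigma^{\geqslant1}P$ lies in $\mathcal X$.
\end{proof}

\subsection{Compact corigid generators}\label{compact}

Let $S$ be a compact corigid generator. By \cite[Theorem 5]{P2}, $(\LL,\B)$ is a co-$t$-structure, where $\LL={}^\perp(\Sigma\B)$. We call it the co-$t$-structure \emph{generated} by $S$.

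By Brown representability \cite{Neeman}, $\T$ has products, and for each injective module $I$ there is an object $T_I$ with
\[ \Hom(X,T_I)\cong\Hom_R(H^0X,I) \]
naturally in $X$. We have $H^qT_I=\Hom_R(H^{-q}S,I)$, so $T_I\in\B$ and $H^0T_I=I$. For $X\in\LL$ and $i>0$ it follows that $\Hom_R(H^{-i}X,I)=\Hom(X,\Sigma^iT_I)=0$. Hence $\LL\subseteq\A_0$. In particular, $(\LL,\B)$ is non-degenerate, and the objects of its coheart have cohomology only in degree $0$.

\section{Co-$t$-structures obtained from a corigid object}\label{results}

\subsection{The main theorems}

\begin{setup}\label{setup}
Let $F:\D(R)\rightleftarrows\T:G$ be an adjoint pair of triangle functors such that $FR=S$ and $F$ induces the identity of $R$ on endomorphism rings. Then the $i$th cohomology of $GX$ is $H^iX$. Put
\[ \A=\{X\in\T\mid\pd GX\leqslant0\},\qquad\C=\A\cap\B .\]
For a set $I$, let $N_I$ be the cone of the unit $R^{(I)}\to G(S^{(I)})$. Let $N$ be the cone of $R\to GS$. If $S$ is corigid, then $N=\tau^{\geqslant1}GS$.
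\end{setup}

Such a pair exists in the following two cases.

(a) \emph{$R$ is semisimple and $\T$ is arbitrary.} Here $\D(R)$ is the category of graded modules, and its triangles are the long exact sequences. So $G=H^*$ is a triangle functor. Its left adjoint sends a summand of $R^{(I)}$ to the corresponding summand of $S^{(I)}$, and is extended to graded modules by suspensions and coproducts. In this case $\A=\A_0$.

(b) \emph{$S$ is corigid and $\T$ is the homotopy category of a presentable stable $\infty$-category,} for example the derived category of a DGA. Then $R$ is the connective cover of the endomorphism ring spectrum of $S$. Hence it acts on $S$, and we take $F=-\otimes^{\mathbf L}_RS$ and $G=\mathrm{RHom}(S,-)$.

\begin{thm}\label{main}
In Setup \ref{setup}, the following are equivalent.

(i) $(\A,\B)$ is a co-$t$-structure and $H^0:\C\to\Proj R$ is an equivalence.

(ii) $S$ is a generator, $\A$ is closed under coproducts, and $\pd N_I\leqslant-2$ for every set $I$.

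\noindent The co-$t$-structure is then non-degenerate.
\end{thm}

The next result is the counterpart without simple connectivity.

\begin{thm}\label{connected}
In Setup \ref{setup}, suppose that $G$ preserves coproducts of objects of $\A$, as it does when $S$ is compact. The following are equivalent.

(i) $(\A,\B)$ is a co-$t$-structure and $H^0:\C\to\Proj R$ is full and dense.

(ii) $S$ is a generator and $\pd N\leqslant-1$.

\noindent The co-$t$-structure is then non-degenerate, and $H^0:\C\to\Proj R$ is an equivalence if and only if $\pd N\leqslant-2$.
\end{thm}

Theorem \ref{main} determines the exact range of validity of \cite[Theorem 2.4]{P1}. No enhancement is involved.

\begin{cor}\label{exact}
Let $S$ be any object of $\T$. The pair $(\A_0,\B)$ is a co-$t$-structure with $H^0:\A_0\cap\B\to\Mod R$ an equivalence if and only if the following hold:

(1) $S$ is a generator and $R$ is semisimple;

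(2) $\A_0$ is closed under coproducts;

(3) for each set $I$, the map $R^{(I)}\to H^0(S^{(I)})$ is bijective, and $H^i(S^{(I)})=0$ for $i<0$ and for $i=1$.
\end{cor}

One might hope to weaken the bounds by using a left half other than $\A$. Over a ring of finite global dimension this is impossible.

\begin{thm}\label{forced}
In Setup \ref{setup}, let $S$ be a compact corigid generator with $\pd GS<\infty$; the last condition is automatic if $R$ has finite right global dimension. Then $H^0$ is a full and dense functor (respectively, an equivalence) from the coheart of $(\LL,\B)$ to $\Proj R$ if and only if $\pd N\leqslant-1$ (respectively, $\pd N\leqslant-2$). In that case $\LL=\A$.
\end{thm}

Finally, we give a version for arbitrary $R$ which does not need Setup \ref{setup}.

\begin{thm}\label{noenh}
Let $S$ be a compact corigid generator of $\T$ and let $c\in\{1,2\}$. Suppose that $\pd H^qS\leqslant q-c$ for all $q>0$. Then:

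(i) $\LL$ contains every $X$ such that $\pd H^qX\leqslant q$ for all $q\in\Z$;

(ii) $\LL\cap\B$ consists of the $X$ with $H^0X$ projective and $H^qX=0$ for $q\neq0$;

(iii) $H^0:\LL\cap\B\to\Proj R$ is full and dense, and it is an equivalence if $c=2$.
\end{thm}

When $R$ is a division ring and $c=2$, the hypothesis on the modules $H^qS$ says just that $H^1S=0$, and we recover \cite[Theorem 2.4]{P1}.

\subsection{Examples}

\begin{eg}
Let $X$ be a connected CW complex of finite type and let $R$ be any ring. Take $S=C^*(X;R)$ in its derived category. Then
\[ N\cong\coprod_{q>0}\Sigma^{-q}\bigl(H^q(X;\Z)\otimes^{\mathbf L}_\Z R\bigr). \]
Since $H^1(X;\Z)$ is free, we have $\pd N\leqslant-1$. So $(\A,\B)$ is always a co-$t$-structure. If $H_1(X;\Z)=0$, then $H^1(X;\Z)=0$ and $H^2(X;\Z)$ is free, so the coheart is $\Proj R$.

For $R=\Z$, the left half consists of the DG modules with $H^0$ free and no negative cohomology. The functor $H^0$ identifies the coheart with the free abelian groups exactly when $H_1(X;\Z)=0$.
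\end{eg}

\begin{eg}
Let $\Lambda$ be a DGA over a field $k$ whose cohomology is bounded, vanishes in positive degrees, and is $k$ in degree $0$. Take $S=k$ in $\D(\Lambda)$. The module $\Lambda$ is a finite extension of objects $\Sigma^jk^{(I)}$ with $j\geqslant0$. Hence $S$ is a generator, and $\A_0$ is the coaisle of the standard $t$-structure. The heart of that $t$-structure is $\Mod k$, so all the conditions of Corollary \ref{exact} hold.

If $\Lambda$ is an exterior algebra on one generator of degree $-1$, then $S$ is not compact, because $\Hom(k,\Sigma^{2n}k)\neq0$ for all $n\geqslant0$.
\end{eg}

\section{Existence of a $\Sigma^{-1}\A$-precover}\label{precover}

The construction uses nothing special about $\D(R)$, so we carry it out in general.

\begin{setup}\label{general}
Let $\D$ be a triangulated category with coproducts and with a non-degenerate co-$t$-structure $(\U,\V)$. Let $F:\D\rightleftarrows\T:G$ be an adjoint pair of triangle functors with unit $\eta$, and let $N(Y)$ be a cone of $\eta_Y$. Put $\A=G^{-1}\U$ and $\B=G^{-1}\V$. Fix $c\in\{1,2\}$ and assume that:

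(1) $GX=0$ implies $X=0$;

(2) $N(Y)\in\Sigma^{-c}\U$ for all $Y\in\U$;

(3) $\A$ is closed under countable coproducts, and if $c=1$, then $G$ preserves countable coproducts of objects of $\A$.
\end{setup}

Note that (2) implies $F\U\subseteq\A$.

\begin{lem}\label{step}
Let $K\xrightarrow{\kappa}GW\xrightarrow{r}Y\to\Sigma K$ be a triangle in $\D$. Complete the adjoint of $\kappa$ to a triangle $FK\to W\xrightarrow{w}W'\to\Sigma FK$. Then there is a triangle
\[ N(K)\to Y\xrightarrow{\iota}GW'\to\Sigma N(K)\quad\text{with }\iota r=Gw .\]
\end{lem}

\begin{proof}
Apply the octahedral axiom to the factorisation $K\to GFK\to GW$ of $\kappa$.
\end{proof}

\begin{prp}\label{lift}
In Setup \ref{general}, let $X\in\T$ and let $Y\xrightarrow{\alpha}GX\to Z\to\Sigma Y$ be a decomposition. There are a morphism $g:W\to X$ with $\Hom(W,\B)=0$ and an isomorphism $\iota:Y\to GW$ with $Gg\circ\iota=\alpha$.
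\end{prp}

\begin{proof}
We first construct objects $W_n$, with morphisms $g_n:W_n\to X$ and $\iota_n:Y\to GW_n$, such that $Gg_n\circ\iota_n=\alpha$ and the cone $K_n$ of $\iota_n$ satisfies
\begin{equation}\label{Kn}
K_n\in\Sigma^{-2-n(c-1)}\U .
\end{equation}
Take $W_0=FY$ and $\iota_0=\eta_Y$, and let $g_0$ be the adjoint of $\alpha$.

Suppose that stage $n$ has been constructed. Then $GW_n\in\Sigma^{-1}\U$, so the composite $GW_n\to GX\to Z$ is zero, and $Gg_n=\alpha r$ for some $r:GW_n\to Y$. Since $\alpha(r\iota_n-1)=0$, we can write $r\iota_n-1=\delta h$, where $\delta:\Sigma^{-1}Z\to Y$ is the fibre of $\alpha$. As $\Hom(K_n,Z)=0$, we have $h=h'\iota_n$ for some $h'$. The morphism $r_n=r-\delta h'$ therefore satisfies
\[ r_n\iota_n=1,\qquad\alpha r_n=Gg_n .\]
We obtain a split triangle $K_n\xrightarrow{\kappa_n}GW_n\xrightarrow{r_n}Y\to\Sigma K_n$ with $Gg_n\circ\kappa_n=0$. Complete the adjoint of $\kappa_n$ to a triangle
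\begin{equation}\label{attach}
FK_n\to W_n\xrightarrow{w_n}W_{n+1}\to\Sigma FK_n .
\end{equation}
By adjunction, $g_n$ vanishes on $FK_n$, so $g_n=g_{n+1}w_n$ for some $g_{n+1}$. Lemma \ref{step} gives $\iota_{n+1}$ with $\iota_{n+1}r_n=Gw_n$ and with cone $K_{n+1}=\Sigma N(K_n)$. This cone satisfies \eqref{Kn}. Also $\iota_{n+1}=Gw_n\circ\iota_n$, whence $Gg_{n+1}\circ\iota_{n+1}=\alpha$. This completes the induction.

Let $W$ be the homotopy colimit of the $W_n$, and choose $g:W\to X$ with $gj_n=g_n$ for all $n$. The morphism $\iota=Gj_n\circ\iota_n$ does not depend on $n$, and $Gg\circ\iota=\alpha$.

Let $B\in\B$. We have $\Hom(W_0,B)=\Hom(Y,GB)=0$ and
\[ \Hom(\Sigma FK_n,B)=\Hom(\Sigma K_n,GB)=0 .\]
By \eqref{attach}, all the groups $\Hom(W_n,B)$ vanish, and the maps $\Hom(\Sigma W_{n+1},B)\to\Hom(\Sigma W_n,B)$ are surjective. The Milnor sequence gives $\Hom(W,B)=0$.

It remains to see that $\iota$ is invertible. Suppose that $c=1$. The $W_n$ lie in $\A$, so $GW$ is the homotopy colimit of the $GW_n$. Since $Gw_n=\iota_{n+1}r_n$, this sequence is the direct sum of the constant sequence $Y$ and the sequence of the $K_n$ with zero maps. Hence $\iota$ is an isomorphism.

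Suppose that $c=2$, and fix $m$. For $n>m$, the cone of $W_m\to W_n$ is a finite extension of objects $\Sigma FK_i$ with $i\geqslant m$, so it lies in $\Sigma^{-1-m}\A$. By Lemma \ref{tail} and closure under countable coproducts, the cone of $j_m$ lies in $\Sigma^{-m}\A$. Together with \eqref{Kn}, this shows that the cone of $\iota=Gj_m\circ\iota_m$ lies in $\Sigma^{-m}\U$. This holds for all $m$, so the cone is zero.
\end{proof}

\section{A co-$t$-structure induced by an adjunction}\label{induced}

\begin{thm}\label{lifting}
In Setup \ref{general}, $(\A,\B)$ is a non-degenerate co-$t$-structure on $\T$. For each $X\in\T$, every decomposition of $GX$ is isomorphic to the image of a decomposition of $X$.
\end{thm}

\begin{proof}
The closure properties are inherited from $(\U,\V)$. Given a decomposition of $GX$, complete the morphism $g$ of Proposition \ref{lift} to a triangle $W\to X\to X''\to\Sigma W$. Its image under $G$ is isomorphic to the given decomposition. Thus $W\in\Sigma^{-1}\A$ and $X''\in\B$.

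If $X\in\Sigma^{-1}\A$, use the decomposition with $Y=GX$ and $Z=0$. Then $GX''=0$, so $X\cong W$ and $\Hom(X,\B)=0$. Non-degeneracy follows from that of $(\U,\V)$ and condition (1) of Setup \ref{general}.
\end{proof}

\begin{rmk}
Theorem \ref{lifting} also covers sets of generators. In the situation of \cite[Theorem 4.1]{KN}, take for $\D$ the category of graded modules over the semisimple category of generators, with $G=H^*$ and $c=1$.
\end{rmk}

\section{The coheart of the co-$t$-structure of Theorem \ref{lifting}}\label{coheart}

\begin{prp}\label{heart}
In Setup \ref{general}, the functor $G:\A\cap\B\to\U\cap\V$ is full and dense. It is an equivalence if $c=2$.
\end{prp}

\begin{proof}
Let $X,X'\in\A\cap\B$, and let $Q$ be the fibre of the counit $FGX\to X$. The image of the counit under $G$ is left inverse to $\eta_{GX}$. So $GQ\cong N(GX)$ and $Q\in\Sigma^{-c}\A$. In the exact sequence
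\[ \Hom(\Sigma Q,X')\to\Hom(X,X')\to\Hom(FGX,X')\to\Hom(Q,X'), \]
the middle map is identified with $G$ by adjunction. The last term vanishes, and so does the first if $c=2$.

Now let $P\in\U\cap\V$. The morphism $N(P)\to\Sigma P$ is zero, so there is a split triangle $N(P)\to GFP\to P\to\Sigma N(P)$. It is a decomposition of $GFP$. By Theorem \ref{lifting}, $P\cong GX''$ for some $X''$, and $X''\in\A\cap\B$.
\end{proof}

We now return to Setup \ref{setup}, taking $(\U,\V)=(\U_R,\V_R)$. The two meanings of $\A$ and $\B$ agree.

\begin{lem}\label{free}
Let $c\in\{1,2\}$. Suppose that $\A$ is closed under coproducts and that $\pd N_I\leqslant-c$ for all $I$. Then $\pd N(Y)\leqslant-c$ for all $Y\in\U_R$.
\end{lem}

\begin{proof}
We have $S\in\A$, so $F\U_R\subseteq\A$ by Lemma \ref{cells}. Hence $\pd N(Y)\leqslant1+\pd Y$ when $\pd Y$ is finite. The class
\[ \mathcal Y=\{Y\mid\pd N(Y)\leqslant-c\} \]
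therefore contains $\Sigma^{-c-1}\U_R$. By hypothesis it also contains $\Sigma^{-n}P$ for $P$ projective and $n\geqslant0$.

An object $Y$ lies in $\mathcal Y$ precisely when, for each module $M$, the map $\Hom(\eta_Y,\Sigma^iM)$ is surjective for $i\geqslant-c$ and injective for $i>-c$. By the five lemma, $\mathcal Y$ is closed under extensions. Applying Lemma \ref{basic} $c+1$ times expresses any $Y\in\U_R$ as an iterated extension of the objects just listed.
\end{proof}

All the converses rest on the following result.

\begin{prp}\label{converse}
In Setup \ref{setup}, let $(\A',\B)$ be a co-$t$-structure with coheart $\C'$. Suppose that $G$ restricts to a full and dense functor $\C'\to\Proj R$. Put $c=2$ if this functor is faithful, and $c=1$ otherwise. Then for each set $I$ there is a triangle
\[ Q\to S^{(I)}\to P\to\Sigma Q \]
such that $P\in\C'$, the adjoint morphism $R^{(I)}\to GP$ is invertible, $GQ\cong N_I$ and $Q\in\Sigma^{-c}\A'$.
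\end{prp}

\begin{proof}
Choose $P\in\C'$ and an isomorphism $R^{(I)}\to GP$. Let $Q$ be the fibre of the adjoint $S^{(I)}\to P$. The unit of $R^{(I)}$ is then split by $G(S^{(I)})\to GP$, so $GQ\cong N_I$. We have $S^{(I)}\in{}^\perp(\Sigma\B)=\A'$, and hence $Q\in\A'$.

For $X\in\C'$, both $\Hom(\Sigma S^{(I)},X)$ and $\Hom(\Sigma^{-1}P,X)$ vanish. This gives an exact sequence
\[ 0\to\Hom(\Sigma Q,X)\to\Hom(P,X)\to\Hom(S^{(I)},X)\to\Hom(Q,X)\to0 ,\]
whose middle map is identified with $G:\Hom(P,X)\to\Hom(GP,GX)$. By fullness, $\Hom(Q,\C')=0$, so $Q\in\Sigma^{-1}\A'$ by Lemma \ref{basic}. If $G$ is faithful on $\C'$, the same argument now applies to $\Sigma Q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{connected}]
Take $c=2$ for the first theorem and $c=1$ for the second. Note that $G$ and $H^0$ agree on $\C$.

Assume (i). If $GX=0$, then $X\in\Sigma^{-1}\A\cap\B=0$, so $S$ is a generator. The left half of a co-$t$-structure is closed under coproducts. Proposition \ref{converse} gives $\pd N_I\leqslant-c$.

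Assume (ii). In Theorem \ref{connected} we have $S\in\A$, so $N_I\cong N^{(I)}$, and $\A$ is closed under coproducts. In both cases, therefore, Lemma \ref{free} shows that we are in Setup \ref{general}. Now apply Theorem \ref{lifting} and Proposition \ref{heart}. The last assertion of Theorem \ref{connected} follows from Theorem \ref{main}, because $N_I\cong N^{(I)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Suppose that the conclusion holds. Any monomorphism of modules is isomorphic to $H^0f$ for some $f:X'\to X$ in the coheart. The cone of $f$ also lies in the coheart, so its connecting morphism to $\Sigma X'$ is zero, and $f$ splits. Thus $R$ is semisimple.

For either implication we may therefore assume that $R$ is semisimple. Then Setup \ref{setup} is available, $\A=\A_0$ and $\Proj R=\Mod R$. Condition (3) says that $\pd N_I\leqslant-2$, so Theorem \ref{main} applies.
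\end{proof}

\begin{proof}[Proof of Theorem \ref{forced}]
A co-$t$-structure is determined by its right half, so sufficiency and the equality $\LL=\A$ follow from Theorem \ref{connected}.

For necessity we may assume that $S\neq0$. Put $d=\pd GS$. Since $G$ preserves coproducts, it has a right adjoint $G^!$ by Brown representability. For a module $M$ we have $H^iG^!M=\Hom(GS,\Sigma^iM)$, so $G^!M\in\Sigma^{-d}\B$. Hence $\pd GX\leqslant d$ for all $X\in\LL$.

By section \ref{compact}, $G$ and $H^0$ agree on $\LL\cap\B$. Proposition \ref{converse} now gives $\pd N\leqslant d-c$, with $c=1$ or $c=2$ respectively. Thus $d\leqslant\max(0,d-c)$. As $d$ is finite, this forces $d\leqslant0$, and so $\pd N\leqslant-c$.
\end{proof}

\section{Categories without an enhancement}\label{bare}

In this section $S$ is a compact corigid generator, and we prove Theorem \ref{noenh}. The functor $G$ need not exist. We use an Adams-type tower to construct the objects which would be the values of its right adjoint.

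\begin{lem}\label{tower}
For each module $M$ there are an object $T_M$ and natural maps $\theta_X:\Hom(X,T_M)\to\Hom_R(H^0X,M)$ with the following properties, where $E^n_j=\Ext^n_R(H^{n-j}X,M)$.

(i) If $E^n_j=0$ for all $n\geqslant0$, then $\Hom(X,\Sigma^jT_M)=0$.

(ii) If $E^n_0=0$ for all $n\geqslant1$, then $\theta_X$ is injective.

(iii) If $E^n_1=0$ for all $n\geqslant2$, then $\theta_X$ is surjective.
\end{lem}

\begin{proof}
Choose an injective resolution $(I^n,d^n)$ of $M$. Put $T^{-1}=0$, $T^0=T_{I^0}$ and $u_0=1$. We construct triangles
\[ \Sigma^{-n}T_{I^n}\xrightarrow{u_n}T^n\to T^{n-1}\xrightarrow{v_n}\Sigma^{1-n}T_{I^n} \]
such that $v_{n+1}u_n$ is induced by $d^n$. Suppose that $H^qT^n=0$ for $q>n$, and that $u_n$ identifies $H^nT^n$ with the cokernel of $d^{n-1}$, where $d^{-1}=0$. Then $d^n$ induces a map $H^nT^n\to I^{n+1}$, which defines $v_{n+1}$. The long exact sequence shows that its fibre $T^{n+1}$ has the corresponding two properties. Let $T_M$ be the homotopy limit of the $T^n$.

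Put $V^n_j=\Hom(X,\Sigma^jT^n)$ and $K^n_j=\Hom_R(H^{n-j}X,I^n)$. We have exact sequences
\[ V^{n-1}_{j-1}\xrightarrow{v}K^n_j\xrightarrow{u}V^n_j\to V^{n-1}_j\xrightarrow{v}K^n_{j+1}, \]
and the cohomology of the differential $vu$ at $K^n_j$ is $E^n_j$. We make two observations.

(a) Suppose that $E^n_j=0$, and that $z\in V^n_j$ lifts to $V^{n+1}_j$ and maps to zero in $V^{n-1}_j$. Then $z=ux$ with $vux=0$. So $x=vuy$ for some $y$, and $z=0$.

(b) Suppose that $E^{n+1}_{j+1}=0$, and let $z\in V^n_j$. Then $vz$ is a cocycle, so $vz=vuy$ for some $y$. The element $z-uy$ lifts to $V^{n+1}_j$, and it has the same image in $V^{n-1}_j$ as $z$.

Suppose that $E^n_j=0$ for $n\geqslant1$. By (b), the tower $(V^n_{j-1})_n$ is Mittag-Leffler, so $\Hom(X,\Sigma^jT_M)=\lim_nV^n_j$. By (a), this group embeds in $V^0_j$, and it is zero if also $E^0_j=0$. The elements of $V^0_0$ which lift to $V^1_0$ form the subgroup $\Hom_R(H^0X,M)$, and we let $\theta_X$ be the projection to it. This proves (i) and (ii). Under the hypothesis of (iii), repeated use of (b) extends any element of this subgroup to an element of $\lim_nV^n_0$, which comes from $\Hom(X,T_M)$.
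\end{proof}

\begin{proof}[Proof of Theorem \ref{noenh}]
Apply Lemma \ref{tower} to $X=S$. By hypothesis, $E^n_j=0$ whenever $j>-c$ and $(n,j)\neq(0,0)$. Hence $T_M\in\B$, the map $\theta_S$ identifies $H^0T_M$ with $M$, and $H^{-1}T_M=0$ if $c=2$. By naturality, $\theta_X$ is then the map given by $H^0$. Parts (ii) and (iii) of the lemma show that
\begin{equation}\label{rep}
H^0:\Hom(X,T_M)\to\Hom_R(H^0X,M)\text{ is bijective for }X\in\B .
\end{equation}

(i) Let $\pd H^qX\leqslant q$ for all $q$, and let $Z_0\in\B$. For $i>0$, embed $H^{-i}Z_0$ in an injective module $I_i$. These embeddings and \eqref{rep} give a morphism
\[ Z_0\to J=T_{H^0Z_0}\times\prod_{i>0}\Sigma^iT_{I_i} \]
which is injective on $H^*$ and bijective on $H^0$. Its fibre $Z_1$ lies in $\B$, and $Z_1\to Z_0$ is zero on $H^*$. We have $\Hom(X,\Sigma J)=0$, by Lemma \ref{tower}(i) and because $X\in\A_0$. So each morphism $X\to\Sigma Z_0$ lifts to $\Sigma Z_1$.

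Iterating, we lift it to the suspension of the homotopy limit of a tower $\cdots\to Z_1\to Z_0$ whose maps are zero on $H^*$. This homotopy limit has no cohomology, so it is zero. Hence $\Hom(X,\Sigma\B)=0$, that is, $X\in\LL$.

(ii) One inclusion follows from (i). For the other, note that a morphism $Z\to Z'$ in $\B$ which is surjective on $H^0$ has its fibre in $\B$. Therefore every morphism from an object of $\LL$ to $Z'$ lifts to $Z$.

Let $X\in\LL\cap\B$. By section \ref{compact}, its only cohomology is $L=H^0X$. An epimorphism $M\to L$ is induced by some $T_M\to T_L$, and the identity of $L$ is induced by some $X\to T_L$. Lifting the latter to $T_M$ splits the epimorphism. Hence $L$ is projective.

(iii) Let $X,X'\in\LL\cap\B$ and $L'=H^0X'$. By \eqref{rep}, any map $H^0X\to L'$ is induced by a morphism $X\to T_{L'}$. This lifts along the morphism $X'\to T_{L'}$ which induces the identity of $L'$. So $H^0$ is full. If $c=2$, the fibre of $X'\to T_{L'}$ lies in $\Sigma\B$, so the lift is unique, and $H^0$ is faithful.

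Finally, let $L$ be projective. Choose a triangle $X\to T_L\to Z\to\Sigma X$ with $X\in\LL$ and $Z\in\Sigma\B$. Then $X\in\LL\cap\B$, and $H^0X\to L$ is onto. By fullness there is an endomorphism $e$ of $X$ such that $H^0e$ is an idempotent with image isomorphic to $L$. By compactness, the homotopy colimit of $X\xrightarrow{e}X\xrightarrow{e}\cdots$ has cohomology $L$, concentrated in degree $0$. It lies in the coheart by (ii).
\end{proof}

\section{Two counterexamples}\label{limits}

Let $k$ be a field. The first example shows that Theorem \ref{main} becomes false if one merely replaces $-2$ by $-1$ and ``an equivalence'' by ``full and dense''. So the assumption on coproducts in Theorem \ref{connected} cannot be dropped.

\begin{eg}\label{uniserial}
Let $\Lambda=k\langle x,y\rangle$, which is hereditary. The modules in which each element is killed by a power of $(x,y)$ form a localising subcategory $\mathcal N$ of $\Mod\Lambda$. Let $\T\subseteq\D(\Lambda)$ consist of the complexes with cohomology in $\mathcal N$. Let $S$ have basis $m_0,m_1,\ldots$, with
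\[ m_1y=m_0,\qquad m_{n+1}x=m_n\quad(n\geqslant1), \]
and all other products with $x$ and $y$ zero.

The module $S$ is uniserial, with composition factors $k$ and finite dimensional proper submodules. Its non-zero proper quotients are infinite dimensional and killed by $y$. It follows that non-zero endomorphisms of $S$ are injective, so they are determined by their value on $m_0$. Hence $R=k$ and $\Hom(S,S^{(I)})=k^{(I)}$, and so $\pd N_I\leqslant-1$.

Suppose that $0\neq V\in\mathcal N$ and $\Ext^1(S,V)=0$. Then $\Ext^1(k,V)=0$, since $k\subseteq S$. So an embedding $k\to V$ extends along the composition series to a non-zero map $S\to V$. Every complex is the sum of its shifted cohomology modules $V^i$. We deduce that $S$ is a generator, and that $\A$ is defined by the conditions $V^i=0$ for $i<-1$ and $\Hom(S,V^{-1})=0$. These conditions are stable under coproducts.

However, $k\in\Sigma^{-1}\A$, while the injective hull of $k$ in $\mathcal N$ lies in $\B$. Thus $\Hom(\Sigma^{-1}\A,\B)\neq0$.
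\end{eg}

The second example shows that Theorem \ref{forced} needs $\pd GS<\infty$. Indeed, without this assumption no criterion in terms of the complex $GS$ alone is possible.

\begin{eg}
Let $R=k[x]/(x^2)$. Let $\Gamma=R\langle a,v,w\rangle$ be the free graded $R$-algebra with $|a|=|v|=2$ and $|w|=3$, and set
\[ da=0,\qquad dv=xw,\qquad dw=xav .\]
Then $d^2=0$ because $x^2=0$. Take $S=\Gamma$ in $\D(\Gamma)$, so that $N$ is the complex underlying the augmentation ideal $Q$. The words $a^nv$ and $a^nw$ span a direct summand $R\xrightarrow{x}R\xrightarrow{x}\cdots$ of $N$, which is quasi-isomorphic to $\Sigma^{-2}k$. So $\pd N=\infty$.

The filtration $a\Gamma\subseteq a\Gamma+w\Gamma\subseteq Q$ by DG submodules has factors $\Sigma^{-2}S$, $\Sigma^{-3}S$ and $\Sigma^{-2}S$. Hence $Q\in\Sigma^{-2}\LL$. Therefore the coproducts of $P=\Gamma/Q$ lie in $\LL\cap\B$, and $\Hom(P^{(I)},X)\cong(H^0X)^I$ for $X\in\B$. If $X\in\LL\cap\B$, a morphism $P^{(I)}\to X$ which is onto on $H^0$ has its cone in $\Sigma\B$, so it splits. Thus the coheart consists of the summands of coproducts of $P$, and $H^0$ is an equivalence from it to $\Proj R$.

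Now take instead the trivial square-zero extension $S=R\oplus N$ in its derived category. This has the same complex $GS$. Let $\varepsilon$ be its augmentation. If $H^0$ were full and dense from the coheart to $\Proj R$, Proposition \ref{converse} would give a triangle $Q'\to S\to P'\to\Sigma Q'$ with $Q'\in\Sigma^{-1}\LL$ and $R\cong GP'$. Then $\varepsilon$ would factor through an isomorphism $P'\to\varepsilon^*R$, so that $Q'\cong\varepsilon^*N$. Since $G\varepsilon^*$ is the identity, $\Hom_{\D(R)}(N,\Sigma^iM)$ is a retract of $\Hom(\varepsilon^*N,\Sigma^i\varepsilon^*M)$, which would vanish for $i\geqslant0$. This contradicts $\pd N=\infty$.
\end{eg}

Theorem \ref{main} needs no finiteness assumption on $S$, but Theorem \ref{connected} does. Without it, our proof still shows that condition (i) of Theorem \ref{connected} forces $S$ to be a generator, $\A$ to be closed under coproducts, and $\pd N_I\leqslant-1$ for all $I$. By Example \ref{uniserial} these conditions are not sufficient, and we have not determined the missing one.

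\begin{question}
For an arbitrary object $S$ in Setup \ref{setup}, what must be added to these conditions to characterise when $(\A,\B)$ is a co-$t$-structure with $H^0:\C\to\Proj R$ full and dense?
\end{question}

\end{document}
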